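\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,paralist}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\numberwithin{equation}{section}

\newcommand{\Mf}{\mathcal M}
\newcommand{\Nf}{\mathcal N}
\newcommand{\Disc}{\mathcal D}
\newcommand{\Sph}{\mathcal S^2}
\newcommand{\C}{\mathbb C}
\newcommand{\RP}{\mathbb R\!P^2}
\newcommand{\ee}{\mathrm e}
\newcommand{\dz}{\mathrm dz}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Vol}{vol}
\DeclareMathOperator{\supp}{supp}

\title{\sc A short existence proof for\\ Ricci flows of incomplete surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Giesen and Topping that every
Riemannian surface is the initial value of an instantaneously complete,
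maximally stretched Ricci flow, including the formula for its existence
time and its convergence in the hyperbolic case. One lower bound, obtained
from the maximum principle on compact surfaces, serves for the disc, the
plane and the sphere. Beyond it we need only uniformisation and classical
results on scalar equations.
\end{abstract}

\section{Introduction}

A smooth family of Riemannian metrics $g(t)$ is a Ricci flow if
\[ \frac{\partial}{\partial t}g(t)=-2\,\Ric[g(t)]. \]
By work of Hamilton \cite{Ham82}, Shi \cite{Shi89} and Chen-Zhu \cite{CZ06},
the initial value problem is well posed among complete metrics of bounded
curvature. On surfaces, Topping \cite{Top10} showed how to start the flow
from an incomplete metric with curvature bounded above, and Giesen and
Topping \cite{GT11} then removed every hypothesis on the initial metric.

Their result involves two notions. A Ricci flow $g(t)$ is
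\textbf{instantaneously complete} if $g(t)$ is complete whenever $t>0$. It is
\textbf{maximally stretched} if every Ricci flow $\tilde g(t)$ in the same
conformal class\footnote{The competitors are conformal in \cite[\S1]{GT11}
  too, and they have to be. On a torus, $\mathrm dx^2+f(x)^2\mathrm dy^2$
  with $0<f<1$ lies below the static flow $\mathrm dx^2+\mathrm dy^2$, but
  its own flow ceases to do so immediately at points where $f''>0$.}
with $\tilde g(0)\le g(0)$ satisfies $\tilde g(t)\le g(t)$ while both exist.
The purpose of this paper is to give a simpler proof of the following.

\begin{thm}{\rm(Main theorem; Giesen-Topping \cite[Theorem 1.3]{GT11}.)}
  \label{thm:main}
  Let $g_0$ be any smooth Riemannian metric on a connected surface $\Mf$
  without boundary. With $\cong$ denoting conformal equivalence, put
  \[ T:=\begin{cases}
      \frac1{8\pi}\Vol_{g_0}\Mf & \text{if }(\Mf,g_0)\cong\Sph,\\[2pt]
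      \frac1{4\pi}\Vol_{g_0}\Mf & \text{if }(\Mf,g_0)\cong\C\text{ or }\RP,\\[2pt]
      \infty & \text{in all other cases,}
    \end{cases} \]
  where the volume of $\C$ may be infinite.
  \begin{compactenum}[(i)]
  \item There is a smooth, instantaneously complete and maximally stretched
    Ricci flow $\bigl(g(t)\bigr)_{t\in[0,T)}$ with $g(0)=g_0$.
  \item Every Ricci flow $\bigl(\tilde g(t)\bigr)_{t\in[0,\tilde T)}$ with
    $\tilde g(0)=g_0$ has $\tilde T\le T$. If it is maximally stretched, then
    it coincides with $g(t)$ on $[0,\tilde T)$.
  \item If $T<\infty$, then $\Vol_{g(t)}\Mf$ equals $8\pi(T-t)$ on $\Sph$, and
    $4\pi(T-t)$ on $\C$ and $\RP$.
  \item If the conformal class of $g_0$ contains a complete metric $H$ of
    curvature $-1$, then $T=\infty$, and $\frac1{2t}g(t)\to H$ smoothly on
    compact sets as $t\to\infty$.
  \item If moreover $g_0\le MH$ for some $M>0$, then for each integer $k\ge0$
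    \begin{align}
      0\le\frac1{2t}g(t)-H&\le\frac M{2t}H &&\text{for }t>0,\label{eq:C0}\\
      \Bigl\|\frac1{2t}g(t)-H\Bigr\|_{C^k(\Mf,H)}&\le\frac{C(k,M)}t
      &&\text{for }t\ge1.\label{eq:Ck}
    \end{align}
  \end{compactenum}
\end{thm}

The norm in \eqref{eq:Ck} is $\sum_{j\le k}\sup_\Mf|\nabla_H^j\,\cdot\,|_H$.
The rate stated in \cite{GT11} is $t^{-(1-\eta)}$ for each $\eta\in(0,1)$,
which \eqref{eq:Ck} implies. Topping \cite{Top15} later proved uniqueness
among all instantaneously complete flows. That is a separate theorem, which
we neither use nor reprove.

Upper bounds for these flows come from an explicit barrier, so the difficulty
lies in the lower bounds. The flow must not degenerate near $t=0$, it must
survive until time $T$, and it must become complete. Earlier work obtains such
bounds as follows.
\begin{itemize}
\item The proof in \cite{GT11} uses the existence theorem of \cite{Top10},
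  Shi's theorem, Chen's scalar curvature and pseudolocality estimates
  \cite{Che09} and Yau's Schwarz lemma \cite{Yau73}. On the plane it quotes
  the existence theory of DiBenedetto-Diller \cite{DD96} and the comparison
  principle of Rodriguez-Vazquez-Esteban \cite{RVE97}, and on the sphere it
  quotes Hamilton \cite{Ham88} and Chow \cite{Cho91}.
\item Hsu \cite{Hsu10} avoids Shi's theorem and pseudolocality on the disc and
  the plane by exhausting with Dirichlet problems, as we shall also do. That
  proof takes the maximal solution on the plane, with its existence time,
  volume and decay, from the literature on logarithmic diffusion (e.g.\
  \cite{DdP95}), and uses it on the disc as well to get smoothness at $t=0$.
  It does not treat the sphere or the asymptotics.
\item In K\"ahler geometry, existence times are found by applying the maximum
  principle to combinations of a potential and its time derivative; see
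  Tian-Zhang \cite{TZ06} and Lott-Zhang \cite{LZ11}. Huang-Lee-Tam
  \cite{HLT19} construct instantaneously complete flows in this way, for
  initial data that are bounded, with their first derivatives, relative to a
  complete background metric. Topping-Yin \cite{TY23} use the potential on
  surfaces to prove uniqueness for rough initial data.
\end{itemize}

We derive all three lower bounds from a single estimate, Lemma
\ref{lemma:lower}. It belongs to the potential method of the last item, and
its closest relative known to us is the lower bound for the time derivative of
the potential in \cite[\S2.1]{HLT19}. Our test function vanishes at $t=0$, so
the estimate needs no lower bound for the initial metric in terms of the
reference metric. It is also explicit and pointwise, and so can be applied
with a different reference metric for each purpose. None of the results listed
above is used, and no curvature estimate is needed. Apart from uniformisation
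and the Poisson equation on $\Sph$ and $\C$, we quote only the textbook facts
in Appendix \ref{app:parabolic}.

Section \ref{sect:estimates} contains the estimates. In Section
\ref{sect:existence} we construct the flow on the three simply connected
surfaces and deduce Theorem \ref{thm:main}. The elementary comparison
principle is recalled in Appendix \ref{app:comparison}.

\subsection*{Ricci flows on surfaces}

In two dimensions $\Ric[g]=K[g]\,g$, where $K$ is the Gaussian curvature, so a
Ricci flow stays in its conformal class. Writing $g(t)=U(t)\gamma$ for a fixed
metric $\gamma$ in this class, the flow becomes
\begin{equation}
  \label{eq:U}
  \partial_tU=\Delta_\gamma\log U-2K[\gamma].
\end{equation}
In a complex coordinate, with $g(t)=u(t)|\dz|^2$, this reads
\begin{equation}
  \label{eq:u}
  \partial_tu=\Delta\log u.
\end{equation}
A \emph{solution} will always mean a positive solution of \eqref{eq:u} that is
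smooth on the whole of its stated domain, including $t=0$. We write
$\Disc_r=\{|z|<r\}$ and $\Disc=\Disc_1$. The Poincar\'e metric of $\Disc_r$,
of curvature $-1$, has conformal factor
\[ h_r(z)=\frac{4r^2}{(r^2-|z|^2)^2}, \]
which decreases with $r$, and $(M+2t)h_r$ is a solution for each $M>0$. On
$\Disc$ we put $h=h_1$ and $H=h|\dz|^2$.

\section{Estimates for conformal Ricci flows}
\label{sect:estimates}

\subsection{$C^0$ bounds}

The upper bound is the usual one, cf.\ \cite[Lemma 2.1]{GT11}.

\begin{lemma}
  \label{lemma:upper}
  If $u$ is a solution on $[0,\tau]\times\overline{\Disc_r}$ with
  $u(0)\le Mh_r$, then $u\le(M+2t)h_r$ on $[0,\tau]\times\Disc_r$.
\end{lemma}
\begin{proof}
  As $u$ is bounded, $u\le Mh_r$ on $[0,\tau]\times\partial\Disc_s$ for all
  $s<r$ close to $r$. Apply Lemma \ref{lemma:comparison} on
  $\overline{\Disc_s}$.
\end{proof}

For $S>0$, we call a metric $\gamma$ conformal to $g_0$
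\textbf{$S$-admissible} for $g_0$ if
\begin{equation}
  \label{eq:admissible}
  2S\bigl(1+K[\gamma]\bigr)\gamma\le g_0.
\end{equation}
For $\gamma=\rho|\dz|^2$ and $g_0=u_0|\dz|^2$ this says that
$S(2\rho-\Delta\log\rho)\le u_0$. The condition persists if $S$ is decreased or
$g_0$ is increased, and a metric of curvature $-1$ satisfies it for every $S$.
It is a form of the positivity condition in \cite{LZ11,HLT19}, but $\gamma$
need not be complete or comparable to $g_0$.

\begin{lemma}
  \label{lemma:lower}
  Let $g(t)=U(t)\gamma$, $t\in[0,\tau]$, be a Ricci flow on a compact surface
  $\Nf$ with possibly empty boundary, such that $g(t)\ge2t\gamma$ on
  $\partial\Nf$. If $\gamma$ is $S$-admissible for $g(0)$, where $S>\tau>0$,
  then at each point of $\Nf$
  \begin{equation}
    \label{eq:lower}
    \frac{U(\tau)}{2\tau}\ge
    \left(\frac{2\tau}{\ee\,\max_{t\in[0,\tau]}U(t)}\right)^{\frac\tau{S-\tau}}.
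  \end{equation}
  In particular, if $K[\gamma]\equiv-1$, then $g(\tau)\ge2\tau\gamma$.
\end{lemma}
\begin{proof}
  Abbreviate $K=K[\gamma]$ and $\eps=(S-\tau)/\tau$, and define
  \[ w:=\log\frac U{2t},\qquad F(t):=\eps t\,w(t)+\int_0^tw(s)\dd s. \]
  Then $F$ is smooth for $t>0$, extends continuously by $0$ to $t=0$, and is
  nonnegative on $\partial\Nf$. Since $\Delta_\gamma w=\partial_tU+2K$ by
  \eqref{eq:U}, we have
  \begin{align*}
    U\partial_tF&=(1+\eps)Uw+\eps t\,\partial_tU-\eps U,\\
    \Delta_\gamma F&=\eps t\,(\partial_tU+2K)+U-U(0)+2tK.
  \end{align*}
  Subtract, and use $U(w-1)=2t\,\ee^w(w-1)\ge-2t$ followed by
  \eqref{eq:admissible}, noting that $1+\eps=S/\tau$:
  \begin{align*}
    U\partial_tF-\Delta_\gamma F
    &=U(0)+(1+\eps)\bigl(U(w-1)-2tK\bigr)\\
    &\ge U(0)-\frac t\tau\,2S(1+K)
    \;\ge\;\Bigl(1-\frac t\tau\Bigr)U(0).
  \end{align*}
  This is positive for $t<\tau$, so $F$ cannot have a negative minimum on
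  $[0,\tau']\times\Nf$ for any $\tau'<\tau$. Hence $F(\tau)\ge0$. With
  $\bar U:=\max_{t\in[0,\tau]}U(t)$, it follows that
  \[ \eps\tau\,w(\tau)\ge-\int_0^\tau\log\frac{\bar U}{2s}\dd s
    =\tau\log\frac{2\tau}{\ee\,\bar U}, \]
  which is \eqref{eq:lower}. For the last assertion let $S\to\infty$.
\end{proof}

\subsection{Admissible metrics}

The next lemma is where the value of $T$ enters.

\begin{lemma}
  \label{lemma:admissible}
  Let $g_0$ be a conformal metric on $\Disc$, $\Sph$ or $\C$, and let
  $0<S<T$ with $T$ as in Theorem \ref{thm:main}. Then there is an
  $S$-admissible metric $\gamma$ for $g_0$. We may take $\gamma=H$ on $\Disc$,
  and $\gamma\le|\dz|^2$ on $\C$.
\end{lemma}
\begin{proof}
  On $\Disc$ there is nothing to prove. On $\Sph$, the Gauss-Bonnet theorem
  allows us to solve $\Delta_{g_0}P=\frac1T-2K[g_0]$. For $\gamma=\ee^{-P}g_0$
  we get
  \[ 2S\bigl(1+K[\gamma]\bigr)\gamma=\Bigl(2S\ee^{-P}+\frac ST\Bigr)g_0, \]
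  and it suffices to add a large constant to $P$.

  On $\C$ we use a cusp metric of the type familiar from Carlson-Griffiths
  \cite{CG72}. Since $\int u_0>4\pi S$, there is $f\in C_c^\infty(\C)$ with
  $0\le Sf<u_0$ and $\int f=4\pi$. Its logarithmic potential
  $P_0=\frac1{2\pi}\log|\cdot|*f$ satisfies $\Delta P_0=f$, and as
  $z\to\infty$ we have $|z|^2\ee^{-P_0}\to1$ and $|z|^2|\mathrm DP_0|^2\to4$.
  Fix $R$ so that $f=0$ and $\ee^{-P_0}\le|\mathrm DP_0|^2$ outside $\Disc_R$.
  Let $P=P_0+L$, with $L\ge0$ so large that $P\ge1$, and put
  $\rho=\ee^{-P}P^{-2}\le1$. Then
  \[ 2\rho-\Delta\log\rho=\Bigl(1+\frac2P\Bigr)f
    +\frac2{P^2}\bigl(\ee^{-P}-|\mathrm DP_0|^2\bigr). \]
  The right-hand side is nonpositive outside $\Disc_R$, and on
  $\overline{\Disc_R}$ it converges uniformly to $f<u_0/S$ as $L\to\infty$.
  Thus $\rho|\dz|^2$ is $S$-admissible for large $L$.
\end{proof}

\subsection{Loss of volume on the plane}

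On a closed surface, the Gauss-Bonnet theorem gives
$\frac{\mathrm d}{\mathrm dt}\Vol_{g(t)}\Mf=-4\pi\chi(\Mf)$. On $\C$ there is
a well-known inequality in its place, cf.\ \cite{DdP95,RVE97}. We prove it
with a weight function from Davis-DiBenedetto-Diller \cite{DDD96}, which is
also used in \cite[\S2.2]{TY24}.

\begin{lemma}
  \label{lemma:volume}
  Let $u$ be a solution on $[0,\tau]\times\C$ and $A(t):=\int_\C u(t)$. If
  $A(0)<\infty$, then $A(\tau)\le A(0)-4\pi\tau$.
\end{lemma}
\begin{proof}
  The function $G(z)=-\log|z|-\frac12(1-|z|^2)$ is positive in $\Disc$,
  vanishes on $\partial\Disc$ together with its gradient, and satisfies
  $\Delta G=2-2\pi\delta_0$ and $\log G\in L^1(\Disc)$. For $R>1$ put
  $G_R(z)=G(z/R)$ and $I(t)=\int_{\Disc_R}G_Ru(t)$. By Green's formula,
  \[ I'(t)=\frac2{R^2}\int_{\Disc_R}\log u(t)-2\pi\log u(t,0). \]
  Given $\eps>0$, the inequality $\log x\le x$ with $x=\frac\eps2R^2G_Ru$ yields
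  \[ \log u\le\tfrac\eps2R^2G_Ru-2\log R-\log\bigl(\tfrac\eps2G_R\bigr). \]
  Therefore $I'\le\eps I-4\pi\log R+C$ on $[0,\tau]$, with $C$ independent of
  $R$, and so
  \[ \ee^{-\eps\tau}I(\tau)\le I(0)-(4\pi\log R-C)\int_0^\tau\ee^{-\eps t}\dd t. \]
  Divide by $\log R$ and let $R\to\infty$. As
  $G_R\le\log R+\max\{0,-\log|z|\}$, we have $\limsup I(0)/\log R\le A(0)$. As
  $G_R/\log R\to1$ away from the origin, Fatou's lemma gives
  $\liminf I(\tau)/\log R\ge A(\tau)$. Finally let $\eps\searrow0$.
\end{proof}

\subsection{$C^k$ bounds and convergence on the disc}

\begin{lemma}
  \label{lemma:convergence}
  Let $\bigl(g(t)\bigr)_{t\in[0,\infty)}$ be a conformal Ricci flow on $\Disc$
  with $g(t)\ge2tH$. Then $\frac1{2t}g(t)\to H$ smoothly on compact sets as
  $t\to\infty$. If $g(0)\le MH$, then \eqref{eq:C0} and \eqref{eq:Ck} hold.
\end{lemma}
\begin{proof}
  Write $g(t)=u(t)|\dz|^2$, and for $r<1$ choose $M_r$ with $u(0)\le M_rh_r$ on
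  $\Disc_r$. For $\lambda\ge1$, Lemma \ref{lemma:upper} shows that the rescaled
  solution $u^\lambda(t):=\lambda^{-1}u(\lambda t)$ satisfies
  \begin{equation}
    \label{eq:sandwich}
    2t\,h\le u^\lambda(t)\le\Bigl(2t+\frac{M_r}\lambda\Bigr)h_r
    \qquad\text{on }\Disc_r.
  \end{equation}
  Letting $\lambda\to\infty$ and then $r\nearrow1$, we see that
  $u^\lambda\to2th$ locally uniformly on $[\frac12,1]\times\Disc$. By Theorem
  \ref{thm:regularity}(i), $u^\lambda(1)=u(\lambda)/\lambda$ converges smoothly
  on compact sets. This is the first claim.

  If $g(0)\le MH$, we may take $M_r=M$, and letting $r\nearrow1$ in
  \eqref{eq:sandwich} gives \eqref{eq:C0}. Thus $f:=\log\frac{u^\lambda}{2th}$
  satisfies $0\le f\le M/\lambda$ on $[\frac12,1]\times\Disc$. By Theorem
  \ref{thm:regularity}(i), each derivative of $f$ is bounded on
  $[\frac34,1]\times\Disc_{1/2}$ in terms of $M$ and its order. Now $f$ solves
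  the linear homogeneous equation \eqref{eq:difference}, with $2tH$ in the role
  of $g(t)$, and we have just bounded its coefficients. So Theorem
  \ref{thm:regularity}(ii) gives $|\mathrm D^kf(1,0)|\le C(k,M)/\lambda$ for
  all $k$. Since
  \[ \frac1{2\lambda}g(\lambda)-H=\bigl(\ee^{f(1)}-1\bigr)H, \]
  this is the estimate \eqref{eq:Ck} at the origin, at time $\lambda$. Any
  other point can be moved to the origin by an isometry of $H$, which
  preserves the hypotheses.
\end{proof}

\section{Existence}
\label{sect:existence}

\subsection{Existence on the disc $\Disc$ and the plane $\C$}

\begin{thm}
  \label{thm:open}
  Theorem \ref{thm:main}(i) holds for every metric $g_0=u_0|\dz|^2$ on
  $\Omega=\Disc$ or $\Omega=\C$. On $\Disc$ the flow satisfies $g(t)\ge2tH$.
\end{thm}
\begin{proof}
  Exhaust $\Omega$ by the discs $B_j=\Disc_{r_j}$, with $r_j=\frac j{j+1}$ if
  $\Omega=\Disc$ and $r_j=j$ if $\Omega=\C$. For $j\ge2$ choose $M_j$ such that
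  the solution
  \[ b_j(t):=(M_j+2t)\,h_{r_{j+1}} \]
  satisfies $b_j(0)\ge u_0$ on $B_{j+1}$, and choose
  $\varphi_j\in C_c^\infty(B_j,[0,1])$ equal to $1$ on $B_{j-1}$. By Theorem
  \ref{thm:solvability}(ii) there is a solution $u_j$ on
  $[0,\infty)\times\overline{B_j}$ with
  \[ u_j(0)=\varphi_ju_0+(1-\varphi_j)\,b_j(0)\ge u_0,
    \qquad u_j=b_j\quad\text{on }\partial B_j. \]

  \emph{Step 1: Upper bounds.} Let $v$ be any solution on
  $[0,\tau]\times\overline{B_{j+1}}$ with $v(0)\le u_0$. Lemma
  \ref{lemma:upper} gives $v\le b_j$ on $B_{j+1}$, and then Lemma
  \ref{lemma:comparison} gives
  \begin{equation}
    \label{eq:dominates}
    v\le u_j\qquad\text{on }[0,\tau]\times\overline{B_j}.
  \end{equation}
  This applies to $v=u_i$ for all $i\ge j+2$. Hence, for large $i$, the $u_i$
  are uniformly bounded above on each compact subset of
  $[0,\infty)\times\Omega$.

  \emph{Step 2: Lower bounds.} Fix a compact set $E\subset\Omega$ and
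  $0<\tau<S<T$. We claim that there is $c>0$ with
  \begin{equation}
    \label{eq:positive}
    u_j\ge c\qquad\text{on }[0,\tau]\times E\text{ for all large }j.
  \end{equation}
  Let $\gamma=\rho|\dz|^2$ be the $S$-admissible metric of Lemma
  \ref{lemma:admissible}. On $\partial B_j$ we have $\rho\le h_{r_{j+1}}$: on
  the disc because $\rho=h$, and on the plane because
  $\rho\le1<\bigl(\frac{2j+2}{2j+1}\bigr)^2=h_{j+1}$ there. So $u_j\ge2t\rho$
  on $\partial B_j$, and Lemma \ref{lemma:lower} applies on
  $[0,t]\times\overline{B_j}$ for each $t\in(0,\tau]$. Together with Step 1, it
  gives a uniform positive lower bound on $[t_0,\tau]\times E$ for every
  $t_0>0$.

  For small times we enlarge $\gamma$ near $E$. Take
  $\varphi\in C_c^\infty(\Omega,[0,1])$ equal to $1$ on $E$, and $\delta>0$
  with $2\delta\rho<u_0$ on $\supp\varphi$. For $0<\sigma\le\min\{\delta,S\}$
  put $\rho_\sigma:=(\delta/\sigma)^\varphi\rho$. Outside $\supp\varphi$ this
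  equals $\rho$, while on $\supp\varphi$
  \[ \sigma\bigl(2\rho_\sigma-\Delta\log\rho_\sigma\bigr)
    \le2\delta\rho+\sigma|\Delta\log\rho|
    +\sigma\log\frac\delta\sigma\,|\Delta\varphi|. \]
  The last two terms tend to zero uniformly as $\sigma\searrow0$. So there is
  $t_0\in(0,\tau]$ such that $\rho_\sigma|\dz|^2$ is $\sigma$-admissible for
  $g_0$ whenever $\sigma\le2t_0$. Let $0<t\le t_0$ and
  $\supp\varphi\subset B_j$. Then $\rho_{2t}=\rho$ on $\partial B_j$, and we
  may apply Lemma \ref{lemma:lower} on $[0,t]\times\overline{B_j}$ to the
  $2t$-admissible metric $\rho_{2t}|\dz|^2$. The exponent in \eqref{eq:lower}
  is now $1$, and $2t\rho_{2t}=\delta\rho$ on $E$. Thus
  \[ u_j(t)\ge\frac{(\delta\rho)^2}{\ee\,\max_{s\in[0,t]}u_j(s)}
    \qquad\text{on }E, \]
  and Step 1 completes the proof of \eqref{eq:positive}.

  \emph{Step 3: The limit.} On each compact subset of $[0,T)\times\Omega$, the
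  functions $\log u_j$ are uniformly bounded for large $j$, with initial value
  $\log u_0$. By Theorem \ref{thm:regularity}(i), a subsequence of $(u_j)$
  converges smoothly on compact subsets of $[0,T)\times\Omega$ to a solution
  $u$ with $u(0)=u_0$. By \eqref{eq:dominates}, the flow $g(t)=u(t)|\dz|^2$ is
  maximally stretched.

  \emph{Step 4: Completeness.} On the disc, the last assertion of Lemma
  \ref{lemma:lower} with $\gamma=H$ gives $u_j\ge2th$. Hence $g(t)\ge2tH$ is
  complete for $t>0$.

  On the plane, fix $\tau\in(0,T)$, let $c$ be given by \eqref{eq:positive} for
  $E=\partial\Disc$, and choose $a\ge1$ with $ca^2\ge2\tau$. On $\{|z|\ge1\}$,
  the function
  \[ \hat\rho(z):=\frac1{|z|^2(a+\log|z|)^2}\le1 \]
  is the conformal factor of a metric of curvature $-1$. For $t\le\tau$ and
  large $j$, we have $u_j\ge2t\hat\rho$ on both boundary circles of the annulus
  $\{1\le|z|\le j\}$. Lemma \ref{lemma:lower} gives
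  $u_j(\tau)\ge2\tau\hat\rho$ throughout the annulus, so
  $u(\tau)\ge2\tau\hat\rho$ for $|z|\ge1$. Since
  $\int_1^\infty\frac{\mathrm dr}{r(a+\log r)}=\infty$, the metric $g(\tau)$ is
  complete.
\end{proof}

\subsection{Existence on the sphere $\Sph$}

\begin{thm}
  \label{thm:sphere}
  Theorem \ref{thm:main}(i) holds for every metric $g_0$ on $\Sph$.
\end{thm}
\begin{proof}
  By Theorem \ref{thm:solvability}(i) and Lemma \ref{lemma:comparison}, there
  is a unique Ricci flow from $g_0$ on a maximal interval $[0,T^*)$, and it is
  maximally stretched. Completeness is automatic. Suppose that $T^*<T$, choose
  $S\in(T^*,T)$, and write $g(t)=U(t)\gamma$ with $\gamma$ from Lemma
  \ref{lemma:admissible}. Lemma \ref{lemma:upper}, applied in finitely many
  coordinate discs, bounds $U$ above on $[0,T^*)$. Lemma \ref{lemma:lower} then
  bounds $U$ away from zero on $[T^*/2,T^*)$. By Theorem
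  \ref{thm:regularity}(i) the flow extends smoothly to $t=T^*$, and by Theorem
  \ref{thm:solvability}(i) it continues further. This contradiction shows that
  $T^*\ge T$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of \textbf{Theorem \ref{thm:main}}]
  (i) We pass to the universal cover as in \cite{GT11}. By uniformisation, the
  cover with the lift $\hat g_0$ of $g_0$ is conformally $\Disc$, $\C$ or
  $\Sph$. The time $T$ is the same for the cover as for $\Mf$. Indeed, the only
  proper quotient of $\Sph$ is $\RP$, which has half the volume. A nontrivial
  deck group on $\C$ acts freely by affine maps, so it is infinite (a finite
  group would fix the barycentre of an orbit), and then $\hat g_0$ has infinite
  volume. For $\Disc$ and its quotients, $T=\infty$.

  Let $\hat g(t)$ be the flow from $\hat g_0$ given by Theorem \ref{thm:open}
  or \ref{thm:sphere}. If $\phi$ is a deck transformation, then
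  $\phi^*\hat g(t)$ also starts at $\hat g_0$, so
  $\phi^*\hat g(t)\le\hat g(t)$. The same holds for $\phi^{-1}$, whence
  $\phi^*\hat g(t)=\hat g(t)$. Thus $\hat g(t)$ descends to an instantaneously
  complete flow $g(t)$ on $\Mf$. It is maximally stretched because competitors
  lift to the cover.

  (ii) If $T<\infty$, then the Gauss-Bonnet theorem or Lemma
  \ref{lemma:volume} shows that a flow from $g_0$ existing at time $T$ would
  have nonpositive volume at that time. So $\tilde T\le T$. Two maximally
  stretched flows from $g_0$ dominate each other, and hence agree.

  (iii) On $\Sph$ and $\RP$ this is the Gauss-Bonnet theorem. On $\C$, Lemma
  \ref{lemma:volume} gives $A(t)\le4\pi(T-t)$ for $A(t)=\Vol_{g(t)}\C$. Applied
  on $[t,t']$, it also gives $A(t)\ge A(t')+4\pi(t'-t)>4\pi(t'-t)$. Let
  $t'\nearrow T$.

  (iv), (v) The universal cover of $(\Mf,H)$ is isometric to the Poincar\'e
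  disc, so $T=\infty$. By Theorem \ref{thm:open}, Lemma
  \ref{lemma:convergence} applies to $\hat g(t)$, and its conclusions descend
  to $\Mf$.
\end{proof}

\appendix

\section{The comparison principle}
\label{app:comparison}

\begin{lemma}
  \label{lemma:comparison}
  Let $g(t)$ and $\tilde g(t)$, $t\in[0,\tau]$, be smooth, conformally
  equivalent Ricci flows on a compact surface $\Nf$ with possibly empty
  boundary. If $\tilde g\le g$ at $t=0$ and on $\partial\Nf$, then
  $\tilde g\le g$ on $[0,\tau]\times\Nf$.
\end{lemma}
\begin{proof}
  Write $\tilde g=\ee^fg$. Then $\partial_tf=2K[g]-2K[\tilde g]$ and
  $K[\tilde g]=\ee^{-f}\bigl(K[g]-\frac12\Delta_gf\bigr)$, so
  \begin{equation}
    \label{eq:difference}
    \partial_tf=\ee^{-f}\Delta_{g(t)}f
    +\Bigl(2K[g(t)]\int_0^1\ee^{-sf}\dd s\Bigr)f.
  \end{equation}
  Viewed as a linear parabolic equation for $f$, this has bounded
  coefficients, and the maximum principle gives $f\le0$.
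\end{proof}

\section{Supporting results from parabolic theory}
\label{app:parabolic}

The following are special cases of the classical theory of scalar, uniformly
parabolic equations on bounded domains and closed manifolds.

\begin{thm}{\rm(Solvability.)}
  \label{thm:solvability}
  \begin{compactenum}[(i)]
  \item On a closed surface, \eqref{eq:U} has a smooth positive solution for a
    short time, for any smooth positive initial value.
  \item Let $B$ be a disc and $b$ a solution on $[0,\infty)\times\overline B$.
    Let $\psi\in C^\infty(\overline B)$ be positive and equal to $b(0)$ near
    $\partial B$. Then there is a solution $u$ on
    $[0,\infty)\times\overline B$ with $u(0)=\psi$ and $u=b$ on $\partial B$.
  \end{compactenum}
\end{thm}

For (i) see \cite[Chapter 15]{Tay11}. For (ii), write \eqref{eq:u} as
$\partial_tu=\operatorname{div}(u^{-1}\mathrm Du)$. On $[0,\tau]$ the data take
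values in a compact interval $J\subset(0,\infty)$. After modifying the
coefficient $u^{-1}$ outside $J$ to make the equation uniformly parabolic,
\cite[Theorem V.6.1]{LSU68} provides a classical solution, and the maximum
principle keeps its values in $J$. The compatibility conditions hold to all
orders because $b$ is a solution, so $u$ is smooth up to the boundary
\cite[Theorem IV.5.2]{LSU68}. By Lemma \ref{lemma:comparison}, the solutions
for different $\tau$ agree.

\begin{thm}{\rm(Interior estimates.)}
  \label{thm:regularity}
  Let $B'\subset\subset B$ be discs, let $0\le t_0<t_1\le t_2\le\bar t$, and
  put $Q=[t_0,t_2]\times B$ and $Q'=[t_1,t_2]\times B'$. The bounds below may
  depend on $B$, $B'$, $t_1-t_0$, $\bar t$ and the order of differentiation.
  \begin{compactenum}[(i)]
  \item If $u$ is a solution on $Q$ with $|\log u|\le\Lambda$, then all
    derivatives of $\log u$ are bounded on $Q'$ in terms of $\Lambda$. They are
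    bounded on $[t_0,t_2]\times B'$ in terms of $\Lambda$ and the $C^m(B)$
    norms of $u(t_0)$.
  \item If $f$ is smooth and $\partial_tf=\alpha\Delta f+\beta f$ on $Q$, where
    $\alpha\ge\alpha_0>0$, then each derivative of $f$ is bounded on $Q'$ by
    $C\sup_Q|f|$, with $C$ depending on $\alpha_0$ and the $C^m(Q)$ norms of
    $\alpha$ and $\beta$.
  \end{compactenum}
\end{thm}

Part (ii) is the local Schauder estimate \cite[Theorem IV.10.1]{LSU68}. In (i),
the divergence form of \eqref{eq:u} gives a H\"older bound for $u$ by
\cite[Theorem V.1.1]{LSU68}. The Schauder estimate can then be applied
repeatedly to $\partial_t\log u=u^{-1}\Delta\log u$. Both cited estimates hold
up to the initial time when the initial value is smooth.

\end{document}
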